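\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A universal bound on the diffusion of the spin phase in a spinor condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the diffusion of the spin direction in a spin-1 Bose gas directly from the many-body Hamiltonian. A polarized gas of $N$ atoms is tilted by an angle $\theta$ and evolves with a quadratic Zeeman shift $q$. For $q=0$ its spin does not diffuse, contrary to the zero-mode prediction of Yi, M\"ustecapl{\i}o\u{g}lu, and You. For $q\neq0$ we prove that the phase variance obeys $\int_0^\pi\sigma^2\,d\theta/\sin\theta\ge 2q^2t^2/(2N-1)$ until the transverse spin first vanishes at some tilt. This holds for every $N$, trap, temperature, and spin-rotation invariant interaction. One-axis twisting gives equality, and a ferromagnetic gas prepared in its ground state approaches equality as $q\to0$. No such interaction preserves a contrast $C$ at all tilts for longer than $\pi\sqrt{N\ln(1/C)}/|q|$, to leading order in $N$. For a ferromagnetic condensate in the mean-field scaling, at fixed small $q$, we show that the spin keeps nearly its full length and spreads in direction within a time of order $\sqrt N$. The bound extends to anti-ferromagnetic and binary condensates.
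\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The phase of an atomic Bose-Einstein condensate does not stay sharp. A state of definite phase contains a spread of atom numbers, interactions give each number its own frequency, and the phase ``diffuses'' \cite{lewenstein,wright}. The relative phase of two condensates behaves in the same way \cite{villain,castin}. There the mechanism is the one-axis twisting of Kitagawa and Ueda \cite{ku}.

In a spin-1 condensate \cite{ho,ohmi}, one of the phases is the azimuth of the macroscopic spin. Yi, M\"ustecapl{\i}o\u{g}lu, and You \cite{ymy} studied it by linearizing about the mean field and keeping the zero modes. For ferromagnetic interactions they predicted that its variance grows as $t^2$, even in zero field. Other work has treated the quantum dynamics in a single spatial mode \cite{law,barnett}, the classification of zero modes \cite{takahashi}, thermal phase spreading \cite{sinatra}, and resonances between spin and motion \cite{wills}. It is also known that isotropic exchange can protect a collective spin against dephasing \cite{rey,deutsch,davis} and turn a weak anisotropy into twisting \cite{rey,perlin}. Closest to our setting, Giovanoudis {\it et al.} \cite{giovanoudis} recently studied the effective one-axis twisting that a weak quadratic Zeeman shift produces in a spinor condensate.

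These calculations use effective models or expansions. Rigorous derivations of the spinor mean-field equations exist \cite{michelangeli}, but they do not reach the times of order $\sqrt N$ on which the phase spreads. We know of no bound on the diffusion rate for the full Hamiltonian at arbitrary coupling. One may therefore ask whether suitable interactions could stop the diffusion altogether.

This paper shows that they cannot, and finds the optimal bound, Eq.~(\ref{main}). The reason is that near the two poles of the Bloch sphere the spin precesses at frequencies $+q$ and $-q$, whatever the interactions are. The phase must therefore wind between the poles, and this winding has a minimum cost in coherence.

In section \ref{form} we write the exact transverse spin as a polynomial in a function of the tilt. In section \ref{diff} we derive the bound from the zeros of this polynomial and obtain a limit on the coherence time. Section \ref{ferro} shows that ferromagnetic gases attain the bound, and gives a version that is local in the tilt. Section \ref{anti} deals with anti-ferromagnetic and binary condensates, and section \ref{con} contains our conclusions. Three estimates are proved in the appendices.

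\section{Formulation}\label{form}

We take $N\ge2$ bosons of spin 1 and set $\hbar=1$. With $\vec F_j$ the spin of atom $j$ and $\vec S=\sum_j\vec F_j$, the Hamiltonian in a homogeneous field is
\begin{equation}
H=H_0-pS_z+qQ,\qquad Q=\sum_jF_{z,j}^2 .
\label{ham}
\end{equation}
Here $H_0$ contains the kinetic energy, the trap, and the collisions. We assume only that it is self-adjoint and commutes with global spin rotations. The Hamiltonian of Ref.~\cite{ymy} is of this kind once its contact interaction is represented by short-range potentials. We remove the linear term by going to the rotating frame, and we take $q\ge0$. For $q<0$ the results hold with $|q|$ after complex conjugation of the amplitudes $G_k$ defined below.

The case $q=0$ is elementary. The variable $\delta\vec f$ of Ref.~\cite{ymy} is the total spin minus its mean-field value. It commutes with $H_0$, so all its moments are constant for every initial state. The predicted term $4\varepsilon^2N^2t^2\langle\delta f_\theta^2\rangle$ in the azimuthal variance is thus absent from the exact dynamics. It arises because the ansatz of Ref.~\cite{ymy} gives all the zero modes the phase function of the density mode. A spin rotation excites the condensate wave function itself, and for that function the integral defining $\varepsilon$ vanishes. From now on $q>0$.

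The gas is prepared in the level $m=+1$, in an arbitrary motional state $\Phi$, and all spins are then tilted by $\theta$. Mixed states, including thermal ones, are covered by letting $\Phi$ be a purification. The initial state is $\sum_{k=0}^{2N}a_k\,\Phi\otimes|k\rangle$, where $|k\rangle$ has total spin $N$ and $S_z=N-k$, and
\begin{equation}
a_k=\binom{2N}{k}^{1/2}\cos^{2N-k}\frac\theta2\,\sin^k\frac\theta2 .
\end{equation}
We write $\psi_k(t)=e^{-iHt}\Phi\otimes|k\rangle$ and
\begin{equation}
G_k(t)=\frac{\langle\psi_k|S_+|\psi_{k+1}\rangle}{s_k},\quad s_k=\sqrt{(k+1)(2N-k)} .
\end{equation}
Then $G_k(0)=1$. Since the total spin cannot exceed $N$, the norm of $S_+$ between these two sectors of $S_z$ is $s_k$. Hence $|G_k|\le1$.

Put $n=2N-1$ and $x=\sin^2(\theta/2)$. The identity $a_ka_{k+1}s_k=Nb_k\sin\theta$ and the conservation of $S_z$ give
\begin{eqnarray}
g(\theta,t)&\equiv&\frac{\langle S_+\rangle}{N\sin\theta}=\sum_{k=0}^nb_kG_k(t),\label{g}\\
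b_k&=&\binom nk x^k(1-x)^{n-k}.\nonumber
\end{eqnarray}
The modulus $|g|$ is the Ramsey contrast. The right side of Eq.~(\ref{g}) also defines $g$ at the poles, where it equals $G_0$ and $G_n$.

These two amplitudes are known exactly. Split $S_+=A+B$, where $A$ takes an atom from $m=0$ to $+1$ and $B$ takes one from $-1$ to $0$. Then $T\equiv[Q,S_+]=A-B$. Because $S_+$ commutes with $H_0$,
\begin{equation}
\dot G_k=\frac{iq}{s_k}\langle\psi_k|T|\psi_{k+1}\rangle .
\label{eom}
\end{equation}
The state $\psi_1$ has no atom with $m=-1$, and $\psi_{2N}$ has none with $m=0$. So $B\psi_1=A\psi_{2N}=0$, and
\begin{equation}
G_0(t)=e^{iqt},\qquad G_n(t)=e^{-iqt}.
\label{poles}
\end{equation}

The contrast can fall because the $G_k$ shrink or because their phases spread. Only the second effect is phase diffusion. To isolate it we define
\begin{equation}
\ell=\sum_kb_k|G_k|,\qquad \sigma^2=-2\ln\frac{|g|}{\ell}.
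\label{sigma}
\end{equation}
Thus $\ell\le1$ is the contrast that the best $S_z$-dependent phase correction would restore. The quantity $\sigma^2$ is the circular variance of the phases $\arg G_k$, and it equals the ordinary variance when they are Gaussian distributed.

A lower bound on $\sigma^2$ bounds two measurable quantities. First, $|g|\le e^{-\sigma^2/2}$. Second, the Cauchy-Schwarz inequality shows that $(N\ell\sin\theta)^2$ is at most $\langle S_-S_+\rangle$ and at most $\langle S_+S_-\rangle$. It is therefore at most their mean $\langle S_x^2+S_y^2\rangle$, so
\begin{equation}
\frac{{\rm Var}\,S_x+{\rm Var}\,S_y}{|\langle S_+\rangle|^2}\ge e^{\sigma^2}-1 .
\end{equation}

\section{Phase diffusion and the zeros of the spin signal}\label{diff}

Let $t_*$ be the first time at which $g(\theta,t)=0$ for some $\theta\in[0,\pi]$, and let $t<t_*$. Define the winding between the poles by
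\begin{equation}
\Theta(t)=\arg G_0(t)-\arg G_n(t),
\end{equation}
with the arguments followed continuously from $t=0$. Until Eq.~(\ref{general}) we use only that the $G_k$ are continuous and start at 1.

With $z=\tan^2(\theta/2)$ we have $g=P(z)/(1+z)^n$ and $\ell=L(z)/(1+z)^n$, where
\begin{equation}
P(z)=\sum_k\binom nkG_kz^k,\quad L(z)=\sum_k\binom nk|G_k|z^k .
\end{equation}
Since $G_0$ and $G_n$ are nonzero, we can factorize
\begin{equation}
P(z)=G_0\prod_{j=1}^n\left(1+r_je^{-i\alpha_j}z\right),\qquad r_j>0 .
\end{equation}
The polynomial has no positive zero, so we can choose $|\alpha_j|<\pi$. The sum of the $\alpha_j$ is then continuous in time, and it vanishes at $t=0$. Comparing leading coefficients shows that it equals $\Theta$ modulo $2\pi$. Therefore
\begin{equation}
\sum_{j=1}^n\alpha_j=\Theta(t).
\label{sum}
\end{equation}

We next compare $P$ on the positive axis with $P$ on a rotated ray. Logarithmic integrals along rays are a classical tool for locating zeros; see the work on Obrechkoff's inequality \cite{obrechkoff}. The integral we need is
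\begin{equation}
I(\alpha)=\int_0^\infty\ln\frac{1+u}{|1+e^{i\alpha}u|}\,\frac{du}{u}.
\end{equation}
It vanishes at $\alpha=0$, and for $|\alpha|<\pi$
\begin{equation}
I'(\alpha)=\int_0^\infty\frac{\sin\alpha\,du}{1+2u\cos\alpha+u^2}=\alpha .
\end{equation}
So $I(\alpha)=\alpha^2/2$ on $[-\pi,\pi]$. By periodicity, $I(\alpha)\le\alpha^2/2$ for all real $\alpha$.

Now $dz/z=2\,d\theta/\sin\theta$, and $L(z)\ge|P(e^{i\beta}z)|$ for every real $\beta$ and $z>0$. Substituting $u=r_jz$ in the $j$th factor, we find
\begin{eqnarray}
\int_0^\pi\sigma^2\frac{d\theta}{\sin\theta}
&=&\int_0^\infty\ln\frac{L(z)}{|P(z)|}\,\frac{dz}{z}\nonumber\\
&\ge&\int_0^\infty\ln\frac{|P(e^{i\beta}z)|}{|P(z)|}\,\frac{dz}{z}\nonumber\\
&=&\sum_j\left[I(\alpha_j)-I(\alpha_j-\beta)\right]\nonumber\\
&\ge&\beta\Theta-\frac{n\beta^2}{2}.
\label{chain}
\end{eqnarray}
The integrals converge, because the logarithms are $O(z)$ at the origin, are $O(1/z)$ at infinity, and have at worst logarithmic singularities. The choice $\beta=\Theta/n$ gives
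\begin{equation}
\int_0^\pi\sigma^2\frac{d\theta}{\sin\theta}\ge\frac{\Theta(t)^2}{2n}.
\label{general}
\end{equation}

By Eq.~(\ref{poles}), $\Theta=2qt$. We arrive at our main result: {\it for every $N$, every rotation invariant $H_0$, every motional state, and all $t<t_*$,}
\begin{equation}
\int_0^\pi\sigma^2(\theta,t)\,\frac{d\theta}{\sin\theta}\ \ge\ \frac{2q^2t^2}{2N-1}.
\label{main}
\end{equation}

The weight in this integral has a simple meaning. Write the variance in the usual form of a diffusion law, $\sigma^2=\Gamma^2t^2\,{\rm Var}\,S_z$, where ${\rm Var}\,S_z=(N/2)\sin^2\theta$ and $\Gamma$ may depend on $\theta$ and $t$. Then Eq.~(\ref{main}) bounds the uniform average of $\Gamma^2$ over the Bloch sphere:
\begin{equation}
\overline{\Gamma^2}\ge\frac{2q^2}{N(2N-1)}>\frac{q^2}{N^2}.
\end{equation}

To examine equality, consider the rigid spin with Hamiltonian $qS_z^2/n$. Up to a constant, this is the projection of $qQ$ on the multiplet of total spin $N$. It has $G_k=e^{i\omega_kt}$ with $\omega_k=q(1-2k/n)$, and
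\begin{equation}
g_{\rm rig}=\left[\cos\frac{qt}{n}+i\cos\theta\,\sin\frac{qt}{n}\right]^n .
\label{rigid}
\end{equation}
All the $\alpha_j$ equal $\beta=2qt/n$, and both inequalities in Eq.~(\ref{chain}) are equalities up to $t_*=n\pi/2q$. Conversely, equality in Eq.~(\ref{main}) requires $|P(e^{i\beta}z)|=L(z)$ for all $z>0$. This forces $G_k=|G_k|e^{i\omega_kt}$. The phases of one-axis twisting are thus the only ones that attain the bound.

The restriction to $t<t_*$ cannot be dropped. An ideal gas has $g=\cos qt+i\cos\theta\sin qt$, which unwinds through a zero at $qt=\pi/2$ and revives at $qt=\pi$. No gas reaches its first zero sooner. Indeed,
\begin{equation}
e^{i\lambda Q}S_+e^{-i\lambda Q}=S_+\cos\lambda+iT\sin\lambda ,
\end{equation}
and $e^{-i\lambda Q}$ preserves the sectors of $S_z$. With Eq.~(\ref{eom}) this gives $|G_k\cos\lambda+q^{-1}\dot G_k\sin\lambda|\le1$ for all $\lambda$. So $u={\rm Re}\,G_k$ obeys $|\dot u|\le q\sqrt{1-u^2}$, and
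\begin{equation}
{\rm Re}\,g(\theta,t)\ge\cos qt\qquad(qt\le\pi).
\label{lower}
\end{equation}
On the other hand, Eq.~(\ref{sum}) requires $2qt<n\pi$ for $t<t_*$. Hence
\begin{equation}
\frac\pi2\le qt_*\le(2N-1)\frac\pi2 .
\end{equation}
The ideal gas and the rigid spin attain the two ends.

A zero of $g$ is itself a complete loss of contrast. The winding therefore also yields a bound that makes no reference to $t_*$. We prove in Appendix \ref{contour} that {\it for every $t$ with $qt\le n/2$,}
\begin{equation}
\min_{\theta,\;t'\le t}|g(\theta,t')|\le\exp\left[-\frac{2q^2t^2}{\pi^2n}\left(1-\frac{2qt}{n}\right)\right].
\label{gauss}
\end{equation}
For $0<C<1$, let $t_C$ be the first time at which the contrast falls to $C$ at some tilt. Equations (\ref{lower}) and (\ref{gauss}) give, as $N\to\infty$ and uniformly in $H_0$ and $\Phi$,
\begin{equation}
\arccos C\le qt_C\le[\pi+o(1)]\sqrt{N\ln(1/C)} .
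\label{time}
\end{equation}
The rigid spin has $qt_C\simeq2\sqrt{N\ln(1/C)}$. No interaction can improve on this by more than a factor $\pi/2$.

The derivation of Eq.~(\ref{main}) also allows a time-dependent $H_0$, and a time-dependent $q$ if $qt$ is replaced by $\int_0^tq\,dt'$. For atoms of spin $F$, we normalize $g$ by $FN\sin\theta$. Then $n=2FN-1$, and the argument leading to Eq.~(\ref{poles}) gives $\Theta=2(2F-1)qt$ in Eq.~(\ref{general}).

\section{The case of ferromagnetic interactions}\label{ferro}

Ferromagnetic exchange keeps the spins parallel, so the gas should resemble the rigid spin. We measure the misalignment by
\begin{equation}
d(\theta,t)=\langle1-\vec F_1\cdot\vec F_2\rangle=\frac{N(N+1)-\langle\vec S^{\,2}\rangle}{N(N-1)} .
\end{equation}
In Appendix \ref{pair} we prove that, for any $H_0$ and every real $\beta$,
\begin{equation}
\Big|\sum_kb_ke^{i\beta k}\big(\dot G_k-i\omega_kG_k\big)\Big|\le\frac{q\sqrt{6d}}{\sin\theta}.
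\label{defect}
\end{equation}
Since $\omega_k$ is linear in $k$, this bounds the $t'$-derivative of $\sum_kb_ke^{i\omega_k(t-t')}G_k(t')$. Integrating from $0$ to $t$, we obtain
\begin{equation}
|g-g_{\rm rig}|\le\frac{qt}{\sin\theta}\,\max_{t'\le t}\sqrt{6d(\theta,t')} .
\label{approx}
\end{equation}

Consider now the ferromagnetic Hamiltonian
\begin{eqnarray}
H_0&=&H_{\rm sc}+\frac1{N-1}\sum_{i<j}w(\vec r_i-\vec r_j)\,(1-\vec F_i\cdot\vec F_j),\nonumber\\
H_{\rm sc}&=&\sum_jh_j+\frac1{N-1}\sum_{i<j}v(\vec r_i-\vec r_j).
\label{fm}
\end{eqnarray}
Here $h$ is the kinetic energy plus a locally bounded confining potential. The functions $v$ and $w$ are even and bounded, with $w\ge0$ and $w\not\equiv0$. At fixed $N$ the prefactor $1/(N-1)$ is no restriction.

The spinless operator $H_{\rm sc}$ has discrete spectrum and a unique, strictly positive ground state $\Phi_0$, even without imposing Bose symmetry \cite{rs}. The second term of $H_0$ is nonnegative. It annihilates $\Phi_0\otimes\chi$ only if every pair in $\chi$ has spin 2. The ground states of $H_0$ are therefore the states $\Phi_0\otimes|k\rangle$, as in the known theorems on polarized Bose gases \cite{eisenberg}. They are separated from the rest of the spectrum by a gap $\Delta_N>0$.

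Take $\Phi=\Phi_0$. Since $0\le Q\le N$, conservation of energy lets $\langle H_0\rangle$ rise by at most $qN$. As $1-\vec F_1\cdot\vec F_2\le3$, we get $d\le3qN/\Delta_N$ at all times. Now let $q\to0$ with $qt<n\pi/2$ fixed. By Eq.~(\ref{approx}), $g\to g_{\rm rig}$ at every $\theta\in(0,\pi)$, uniformly up to that time. The finitely many coefficients $G_k$ then converge too. So does the left side of Eq.~(\ref{main}), by the bounds noted after Eq.~(\ref{chain}). We conclude that {\it each gas of the form (\ref{fm}) saturates Eq.~(\ref{main}) in this limit, for every $N$.}

We turn to fixed $q$ and large $N$. Let $h$, $v$, and $w$ be independent of $N$, and let $v$ have a nonnegative integrable Fourier transform. Appendix \ref{energy} gives a constant $\Delta>0$, independent of $N$, such that at all times and tilts
\begin{equation}
d\le d_0\equiv\frac{q+v(0)/N}{\Delta}.
\label{d0}
\end{equation}
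The spin then keeps nearly its full length when $q\ll\Delta$. At fixed $q$, Eq.~(\ref{approx}) is of no use at times of order $\sqrt N$, but the winding argument still applies.

Choose $0<\theta_1<\theta_2<\pi$ and $0<C<1$, and put
\begin{eqnarray}
\delta&=&\frac1{\sqrt n}+\frac{\sqrt{6d_0}}{\min(\sin\theta_1,\sin\theta_2)},\nonumber\\
\kappa&=&\cos\theta_1-\cos\theta_2-\frac{2\delta}{C}.
\end{eqnarray}
We assume $\kappa>0$, which is true for all large $N$ once $q$ is below an $N$-independent threshold. Suppose that $|g|>C$ throughout this window of tilts up to time $t$, and let $\varphi=\arg g$ be continuous there.

Under the weights $b_k$, the frequencies $\omega_k$ have mean $q\cos\theta$ and standard deviation $q\sin\theta/\sqrt n$. Equation (\ref{defect}) with $\beta=0$ thus gives $|\dot g-iqg\cos\theta|\le q\delta$. Hence $|\dot\varphi-q\cos\theta|\le q\delta/C$, and
\begin{equation}
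\varphi(\theta_1,t)-\varphi(\theta_2,t)\ge\kappa qt .
\end{equation}
The phase cannot, however, vary quickly with the tilt. We have $\sum_k\partial_\theta b_k=0$ and $\sum_k(\partial_\theta b_k)^2/b_k=n$. As in the Cram\'er-Rao inequality,
\begin{equation}
|\partial_\theta g|^2\le n\sum_kb_k|G_k-g|^2\le n(1-|g|^2).
\end{equation}
So $|\partial_\theta\varphi|<\sqrt{n(1-C^2)}/C$. The two estimates are compatible only for $t<t_1$, where
\begin{equation}
t_1=\frac{\theta_2-\theta_1}{\kappa}\,\frac{\sqrt{1-C^2}}{C}\,\frac{\sqrt{2N-1}}{q}.
\end{equation}

There are therefore a tilt $\theta\in[\theta_1,\theta_2]$ and a time $t\le t_1$ at which $|g|\le C$. At all times $\langle S_z^2\rangle=N^2\cos^2\theta+(N/2)\sin^2\theta$, so that $\langle S_x^2+S_y^2\rangle\ge N^2(\sin^2\theta-d_0)$. {\it At that tilt and time,}
\begin{equation}
{\rm Var}\,S_x+{\rm Var}\,S_y\ge N^2\left[(1-C^2)\sin^2\theta-d_0\right].
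\label{macro}
\end{equation}
For small $d_0$ the spin is still long, but its direction has spread over a finite angle. The state is pure, so its quantum Fisher information for $S_x$ or for $S_y$ is at least twice the right side of Eq.~(\ref{macro}) \cite{pezze}. It is thus of order $N^2$.

\section{The case of anti-ferromagnetic interactions}\label{anti}

Section \ref{diff} made no use of the sign of the spin-dependent interaction. Equations (\ref{main}) and (\ref{time}) hold unchanged for an anti-ferromagnetic gas.

For such a gas, Ref.~\cite{ymy} also considers the relative phase of the components $m=\pm1$. Equation (\ref{general}) bounds its diffusion as well. Prepare each atom in $\cos(\theta/2)|{+1}\rangle+\sin(\theta/2)|{-1}\rangle$, and let $O=\sum_j|{+1}\rangle\langle{-1}|_j$. Let $\psi_k$ now evolve from the symmetric spin state with $k$ atoms in $m=-1$ and the rest in $m=+1$. Since $S_z$ is conserved and $O$ raises it by 2, the signal $g=2\langle O\rangle/(N\sin\theta)$ has the form (\ref{g}), with
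\begin{equation}
n=N-1,\qquad G_k=\frac{\langle\psi_k|O|\psi_{k+1}\rangle}{\sqrt{(k+1)(N-k)}} .
\end{equation}
Up to the first zero of $g$ we therefore have
\begin{equation}
\int_0^\pi\sigma^2\frac{d\theta}{\sin\theta}\ge\frac{[\arg G_0(t)-\arg G_{N-1}(t)]^2}{2(N-1)} .
\label{binary}
\end{equation}

The two amplitudes on the right are now interaction dependent. Each is the Ramsey signal of a single minority atom in an otherwise polarized gas, and can be measured at small tilt from the corresponding pole. Only the conservation of magnetization enters Eq.~(\ref{binary}). It thus applies to any binary condensate that conserves its two populations, including one with unequal interactions or state-dependent traps.

\section{Conclusions}\label{con}

We have replaced the zero-mode law for the diffusion of the condensate spin by exact statements. The total spin does not diffuse in the absence of a quadratic Zeeman shift. In its presence, the phase variance averaged over tilts is at least that of one-axis twisting, until the contrast first vanishes. This bound is independent of the interactions, the trap, and the temperature, and it is optimal for every atom number. It leads to a universal limit of order $\sqrt N/q$ on the coherence time.

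The bounds concern an average over tilts, or some tilt within a range. They do not fix the rate at one prescribed angle. We have not shown that the constant $\pi$ in Eq.~(\ref{time}) is optimal. Equation (\ref{macro}) uses the mean-field scaling through Eq.~(\ref{d0}), although the results of section \ref{diff} need no scaling. Squeezed initial states, atom loss, and transverse pulses during the evolution lie outside our assumptions.

\appendix

\section{The bound on the contrast}\label{contour}

We prove Eq.~(\ref{gauss}), writing $\tau=qt\le n/2$. If $t\ge t_*$, the left side is zero, so let $t<t_*$. We combine Littlewood's contour argument with Backlund's estimate of a phase by Jensen's formula \cite{titchmarsh}.

As a polynomial in $x$, the function $g$ satisfies $|g|\le(|x|+|1-x|)^n$. At the complex angle $\theta+iy$ this reads $|g|\le\cosh^ny$. Thus
\begin{equation}
J(y)\equiv\int_0^\pi\ln|g(\theta+iy)|\,d\theta\le\frac{\pi ny^2}{2}.
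\label{Jup}
\end{equation}
We may assume that $g$ has no zeros on the lines ${\rm Re}\,\theta=0$ and $\pi$. An arbitrarily small generic change of $G_1,\dots,G_{n-1}$ within the unit disk removes them. It leaves the winding along $[0,\pi]$ unchanged, and $J(0)$ is continuous in the coefficients.

Let $W(y)$ be the change of $\arg g$ from $iy$ to $\pi+iy$. By Eq.~(\ref{sum}), $W(0)=-2\tau$. The function $J$ is continuous, and the Cauchy-Riemann equations give $J'=-W$ except at the isolated heights of zeros. Let $V_0(y)$ and $V_\pi(y)$ be the changes of $\arg g$ up the two vertical sides to height $y$. The number of zeros in the rectangle is nonnegative, so the argument principle gives
\begin{equation}
J'(y)\ge2\tau-|V_0(y)|-|V_\pi(y)| .
\label{Jprime}
\end{equation}

On the left side of the rectangle, $x$ runs from $0$ to $-\rho$, with $\rho=\sinh^2(y/2)$. The polynomial $f(x)=g/G_0$ has $f(0)=1$ and $|f(x)|\le e^{2n|x|}$. The same is true of $[f(x)+f(x^*)^*]/2$, which equals ${\rm Re}f$ for real $x$. Jensen's formula on the circle of radius $e\rho$ shows that ${\rm Re}f$ has $\nu\le2en\rho$ zeros in $[-\rho,0]$. We claim that
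\begin{equation}
|V_0|\le3\pi e\,n\rho .
\end{equation}
There are three cases.

(i) If $\nu\ge1$, then $|V_0|\le\pi(\nu+\frac12)\le3\pi\nu/2$.

(ii) If $\nu=0$ and $n\rho\ge1/(6e)$, then $|V_0|<\pi/2\le3\pi en\rho$.

(iii) If $n\rho<1/(6e)$, then on the segment
\begin{equation}
|f-1|\le2[(1+2\rho)^n-1]\le5n\rho<1,
\end{equation}
so that $|V_0|\le5\pi n\rho/2$.

The same bound holds for $V_\pi$, with $x$ replaced by $1-x$ and $G_0$ by $G_n$. For $y\le1/\pi$ we have $3\pi e\sinh^2(y/2)\le6.5\,y^2$, and Eq.~(\ref{Jprime}) becomes $J'\ge2\tau-13ny^2$. We integrate up to $Y=2\tau/(\pi n)\le1/\pi$ and use Eq.~(\ref{Jup}):
\begin{eqnarray}
-J(0)&\ge&2\tau Y-\frac{\pi nY^2}{2}-\frac{13nY^3}{3}\nonumber\\
&=&\frac{2\tau^2}{\pi n}\left(1-\frac{52}{3\pi^2}\frac{\tau}{n}\right).
\end{eqnarray}
Since $52/(3\pi^2)<2$ and $\min_\theta\ln|g|\le J(0)/\pi$, this proves Eq.~(\ref{gauss}).

\section{The deviation from rigid twisting}\label{pair}

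Define $R=T-n^{-1}(2S_z-1)S_+$ and the rotation $U=e^{i\beta(N-S_z)}$. By Eq.~(\ref{eom}), the sum in Eq.~(\ref{defect}) equals $iq\langle UR\rangle/(N\sin\theta)$.

We have $T=\sum_jT_j$ with $T_j=\{F_{z,j},F_{+,j}\}$, and $(2S_z-1)S_+=\{S_z,S_+\}$. It follows that
\begin{eqnarray}
R&=&\frac2n\sum_{i<j}X_{ij},\\
X_{ij}&=&T_i+T_j-F_{z,i}F_{+,j}-F_{+,i}F_{z,j}.\nonumber
\end{eqnarray}
The operator $X_{12}$ raises $m_1$ with amplitude $\sqrt2\,(2m_1+1-m_2)$, and likewise with the two atoms exchanged. In the basis $|S,M\rangle$ of the pair, its only nonzero actions are
\begin{eqnarray}
|2,-1\rangle\to2\sqrt3\,|0,0\rangle,&&|0,0\rangle\to-2\sqrt3\,|2,1\rangle,\nonumber\\
|1,-1\rangle\to2\sqrt2\,|1,0\rangle,&&|1,0\rangle\to-2\sqrt2\,|1,1\rangle.\qquad
\end{eqnarray}
So $\|X_{12}\|=2\sqrt3$, and there is no matrix element between two states of pair spin 2.

Let $\Pi$ project on pair spin 0 or 1. Then $X_{12}=\Pi X_{12}+(1-\Pi)X_{12}\Pi$. Moreover, $\Pi$ commutes with $U$ and obeys $2\Pi\le1-\vec F_1\cdot\vec F_2$. Therefore
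\begin{equation}
|\langle UX_{12}\rangle|\le2\|X_{12}\|\,\langle\Pi\rangle^{1/2}\le2\sqrt{6d}.
\end{equation}
Summing over pairs, with $2(N-1)<n$, gives $|\langle UR\rangle|\le N\sqrt{6d}$. This is Eq.~(\ref{defect}).

\section{The length of the spin}\label{energy}

Let $\phi>0$ be the normalized minimizer of the Hartree energy $\langle\phi|h|\phi\rangle+D/2$, where $D=\int\phi^2\,(v*\phi^2)\ge0$. Denote the minimum by $e_H$. The function $\phi$ is the ground state of $h+v*\phi^2$, with eigenvalue $e_H+D/2$ and a gap $\gamma>0$. Let ${\cal N}_+$ count the atoms outside the orbital $\phi$.

For the spinless part we follow Ref.~\cite{seiringer}. The quadratic form of $v$ is nonnegative on $\sum_j\delta_{\vec r_j}-(N-1)\phi^2$. This gives
\begin{eqnarray}
\frac1{N-1}\sum_{i<j}v(\vec r_i-\vec r_j)&\ge&\sum_j(v*\phi^2)(\vec r_j)\nonumber\\
&&-\frac{N-1}{2}D-v(0),
\end{eqnarray}
and hence
\begin{equation}
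H_{\rm sc}\ge Ne_H-v(0)+\gamma\,{\cal N}_+ .
\label{sc}
\end{equation}

For the spin-dependent part, let ${\cal P}$ project a pair on $\phi\otimes\phi$. Put $\bar w=\langle\phi\otimes\phi|w|\phi\otimes\phi\rangle>0$ and $w_\infty=\sup w$. For any vector $\psi$,
\begin{equation}
\|\sqrt w\,{\cal P}\psi\|^2\le2\|\sqrt w\,\psi\|^2+2\|\sqrt w\,(1-{\cal P})\psi\|^2 .
\end{equation}
With $\bar w\le w_\infty$, this yields $w\ge\bar w/2-(3w_\infty/2)(1-{\cal P})$. We multiply by $1-\vec F_1\cdot\vec F_2$, which lies between 0 and 3, and use $\langle1-{\cal P}\rangle\le2\langle{\cal N}_+\rangle/N$. The result is
\begin{equation}
\langle H_0-H_{\rm sc}\rangle\ge\frac{N\bar w}{4}\,d-\frac{9w_\infty}{2}\langle{\cal N}_+\rangle .
\end{equation}
The left side is nonnegative, so the inequality remains true if the right side is multiplied by $\eta=\min\{1,2\gamma/(9w_\infty)\}$. Adding Eq.~(\ref{sc}), we obtain
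\begin{equation}
\langle H_0\rangle\ge Ne_H-v(0)+N\Delta\,d,\qquad\Delta=\frac{\eta\bar w}{4}.
\end{equation}
Initially $\langle H_0\rangle\le Ne_H$, both for $\Phi=\Phi_0$ and for $\Phi=\phi^{\otimes N}$. Conservation of energy gives $\langle H_0\rangle\le Ne_H+qN$ at all later times, and Eq.~(\ref{d0}) follows.

\begin{thebibliography}{99}

\bibitem{lewenstein} M. Lewenstein and L. You, Phys. Rev. Lett. {\bf 77}, 3489 (1996).

\bibitem{wright} E. M. Wright, D. F. Walls, and J. C. Garrison, Phys. Rev. Lett. {\bf 77}, 2158 (1996).

\bibitem{villain} P. Villain {\it et al.}, J. Mod. Opt. {\bf 44}, 1775 (1997).

\bibitem{castin} Y. Castin and J. Dalibard, Phys. Rev. A {\bf 55}, 4330 (1997).

\bibitem{ku} M. Kitagawa and M. Ueda, Phys. Rev. A {\bf 47}, 5138 (1993).

\bibitem{ho} T.-L. Ho, Phys. Rev. Lett. {\bf 81}, 742 (1998).

\bibitem{ohmi} T. Ohmi and K. Machida, J. Phys. Soc. Jpn. {\bf 67}, 1822 (1998).

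\bibitem{ymy} S. Yi, \"O. E. M\"ustecapl{\i}o\u{g}lu, and L. You, Phys. Rev. A {\bf 68}, 013613 (2003); see also Phys. Rev. Lett. {\bf 90}, 140404 (2003).

\bibitem{law} C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. {\bf 81}, 5257 (1998).

\bibitem{barnett} R. Barnett, J. D. Sau, and S. Das Sarma, Phys. Rev. A {\bf 82}, 031602(R) (2010).

\bibitem{takahashi} D. A. Takahashi and M. Nitta, Ann. Phys. (N.Y.) {\bf 354}, 101 (2015).

\bibitem{sinatra} A. Sinatra, Y. Castin, and E. Witkowska, Phys. Rev. A {\bf 75}, 033616 (2007); {\bf 80}, 033614 (2009).

\bibitem{wills} W. Wills, D. Blume, and Q. Guan, arXiv:2604.16732.

\bibitem{rey} A. M. Rey, L. Jiang, M. Fleischhauer, E. Demler, and M. D. Lukin, Phys. Rev. A {\bf 77}, 052305 (2008).

\bibitem{deutsch} C. Deutsch {\it et al.}, Phys. Rev. Lett. {\bf 105}, 020401 (2010).

\bibitem{davis} E. J. Davis {\it et al.}, Phys. Rev. Lett. {\bf 125}, 060402 (2020).

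\bibitem{perlin} M. A. Perlin, C. Qu, and A. M. Rey, Phys. Rev. Lett. {\bf 125}, 223401 (2020).

\bibitem{giovanoudis} N. Giovanoudis, N. Kazemiseresht, F. Mezzacapo, E. Witkowska, and T. Roscilde, arXiv:2607.06842.

\bibitem{michelangeli} A. Michelangeli and A. Olgiati, J. Phys. A {\bf 51}, 405201 (2018).

\bibitem{obrechkoff} N. Obrechkoff, C. R. Acad. Sci. Paris {\bf 177}, 102 (1923); A. Eremenko and A. Fryntov, Proc. Amer. Math. Soc. {\bf 144}, 703 (2016).

\bibitem{rs} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic, New York, 1978), Secs. XIII.12 and XIII.14.

\bibitem{eisenberg} E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. {\bf 89}, 220403 (2002); H. Katsura and H. Tasaki, {\it ibid.} {\bf 110}, 130405 (2013).

\bibitem{pezze} L. Pezz\`e, A. Smerzi, M. K. Oberthaler, R. Schmied, and P. Treutlein, Rev. Mod. Phys. {\bf 90}, 035005 (2018).

\bibitem{titchmarsh} E. C. Titchmarsh, {\it The Theory of the Riemann Zeta-Function}, 2nd ed. (Oxford University Press, Oxford, 1986), Secs. 9.4 and 9.9.

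\bibitem{seiringer} R. Seiringer, Commun. Math. Phys. {\bf 306}, 565 (2011); P. Grech and R. Seiringer, {\it ibid.} {\bf 322}, 559 (2013).

\end{thebibliography}

\end{document}
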